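# A direct proof that approximately divisible C\*-algebras are $\mathcal Z$-stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toms and Winter proved that separable approximately divisible C\*-algebras absorb the Jiang–Su algebra $\mathcal Z$. We deduce this directly from the inductive system defining $\mathcal Z$, using one explicit path of unitary matrices. The proof uses neither strong self-absorption nor the approximately inner half flip of $\mathcal Z$. A supplement gives a classification-free proof of their $\mathcal Z$-stability theorem for limits of dimension drop circles.

## 1. Introduction

Tensor products are minimal, homomorphisms are \*-homomorphisms, and $\mathcal M(A)$ is the multiplier algebra of $A$. A sequence of unital homomorphisms $\mu_k:E\to\mathcal M(A)$ is *approximately central* if $\|[\mu_k(e),a]\|\to0$ for all $e\in E$ and $a\in A$. The algebra $A$ is *approximately divisible* if such a sequence exists for $E=M_N\oplus M_{N+1}$, for every $N\ge 1$.

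**Theorem A** (Toms–Winter [TW, Theorem 2.3]). *Let $A$ be a separable approximately divisible C\*-algebra. Then there is an isomorphism $A\to A\otimes\mathcal Z$ which is approximately unitarily equivalent to $\mathrm{id}_A\otimes1_{\mathcal Z}$.*

As in [TW], $A$ need not be unital, simple or nuclear, and the implementing unitaries lie in $\mathcal M(A\otimes\mathcal Z)$.

**Known proofs.** Toms and Winter map the building blocks of $\mathcal Z$ into a central sequence algebra of $A$. They assemble these maps into a copy of $\mathcal Z$ using Choi–Effros lifting, Arveson's extension theorem and a diagonal argument. They then apply the absorption theorem [R, Theorem 7.2.2], relying on Jiang and Su's theorem that $\mathcal Z$ is strongly self-absorbing [JS]. The original proof of strong self-absorption uses KK-theory and classification. Schemaitat [S] and Ghasemi [G] later gave more elementary proofs.

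The shortest route I can assemble from the literature keeps this outline but uses only the approximately inner half flip of $\mathcal Z$ [JS, Proposition 8.3]. That result concerns tensor products of two building blocks, and Ghasemi describes its proof as "an intricate continuous functional calculus argument". The unital case of Theorem A also follows from the much stronger character criterion announced in [O].

**What is new.** We never construct a central copy of $\mathcal Z$, and we never work in $\mathcal Z\otimes\mathcal Z$. Instead, formula (2) below conjugates a given finite subset of $1\otimes\mathcal Z$ almost into the first factor of $(M_p\oplus M_q)\otimes\mathcal Z$, for suitable coprime $p,q$. Approximate divisibility makes that factor almost central, and an elementary intertwining finishes the proof.

Section 2 is the whole proof of Theorem A, including the intertwining. Its only outside input is the construction of $\mathcal Z$.

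The use of tensor flips in this subject goes back to Effros and Rosenberg [ER]. Paths from the identity to a flip are also used to meet dimension drop boundary conditions in the "rotation trick" of [S]. Lemma 2 is Elliott's standard intertwining argument; compare [R, Proposition 2.3.5].

## 2. Proof of Theorem A

### The construction of $\mathcal Z$

For coprime $p,q$, let
$$I_{p,q}=\{g\in C([0,1],M_p\otimes M_q): g(0)\in M_p\otimes1,\ g(1)\in1\otimes M_q\}.$$
Write $g(0)=g_0\otimes1$ and $g(1)=1\otimes g_1$.

Jiang and Su [JS, Proposition 2.5] construct $\mathcal Z$ as the closure of an increasing union of such algebras $I_n=I_{p_n,q_n}$. The unital inclusion $I_m\subset I_n$ has the form
$$f\longmapsto v^*\operatorname{diag}(f\circ\xi_1,\dots,f\circ\xi_l)\,v .$$
Here $v$ is a continuous path of unitary matrices, and each $\xi_i:[0,1]\to[0,1]$ is continuous with range of diameter at most $2^{m-n}$.

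Call $G\subset I_{p,q}$ *$\varepsilon$-flat* if there is a continuous unitary path $v:[0,1]\to M_p\otimes M_q$ with
$$\|v(t)g(t)v(t)^*-v(t')g(t')v(t')^*\|\le\varepsilon\qquad(g\in G,\ t,t'\in[0,1]).\tag{1}$$
No boundary conditions are imposed on $v$, so we may multiply it on the left by any constant unitary. By uniform continuity, *every finite subset of $I_m$ is $\varepsilon$-flat in $I_n$ for all large $n$.*

### The unitary

We use leg notation. For example, $x_{23}$ is $x$ placed in the second and third tensor factors. An element *lies in legs* $13$ if it has the form $x_{13}$.

**Lemma 1.** *Let $G\subset I=I_{p,q}$ be $\varepsilon$-flat. Put $E=M_p\oplus M_q$ and $\rho(g)=g_0\oplus g_1$. There is a unitary $u\in E\otimes I$ with*
$$\|u(1\otimes g)u^*-\rho(g)\otimes1\|\le2\varepsilon\qquad(g\in G).$$

*Proof.* Exchanging $p$ with $q$ and $t$ with $1-t$ exchanges the two summands of $E\otimes I$. So it suffices to construct the component of $u$ in $M_p\otimes I$. This algebra consists of the continuous paths in $M_p\otimes M_p\otimes M_q$ that start in legs $12$ and end in legs $13$.

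Choose $v$ as in (1), with $v(1)=1$. Let $\sigma=\sum_{i,j}e_{ij}\otimes e_{ji}\otimes1$ be the self-adjoint unitary that flips legs 1 and 2. Let $\sigma_t$ be a unitary path in legs $12$ with $\sigma_0=1$ and $\sigma_1=\sigma$. Define
$$\boxed{\,u(t)=\sigma\;v(0)_{23}^*\;\sigma_t\;v(t)_{23}\,}\tag{2}$$
Then $u(0)=\sigma$ and $u(1)=\sigma v(0)^*_{23}\sigma=v(0)_{13}^*$. Hence $u\in M_p\otimes I$.

Conjugate $g(t)_{23}$ by the four factors of (2), from right to left:
$$g(t)_{23}\ \longmapsto\ g(1)_{23}\ \longmapsto\ g(1)_{23}\ \longmapsto\ g(0)_{23}\ \longmapsto\ g_0\otimes1\otimes1 .$$
The first and third steps hold up to $\varepsilon$, by (1). The second is exact because $g(1)_{23}$ lies in leg 3. The fourth is exact because $g(0)_{23}=1\otimes g_0\otimes1$. ∎

### The intertwining

**Lemma 2.** *Let $A\subset B$ be separable C\*-algebras. Suppose that for all finite sets $X\subset A$, $Y\subset B$ and all $\delta>0$ there is a unitary $U\in\mathcal M(B)$ with*
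$$\|[U,a]\|<\delta\quad(a\in X),\qquad\operatorname{dist}(UbU^*,A)<\delta\quad(b\in Y).$$
*Then there are unitaries $V_n\in\mathcal M(B)$ such that $\varphi(a)=\lim_nV_n^*aV_n$ defines an isomorphism $A\to B$.*

*Proof.* Take dense sequences $(a_i)$ in $A$ and $(b_i)$ in $B$, and put $V_0=1$. At stage $n$, apply the hypothesis with $\delta=2^{-n}$ and $Y=\{V_{n-1}b_iV_{n-1}^*:i\le n\}$. This gives a unitary $U_n$ and elements $c_{n,i}\in A$ such that $V_n=U_nV_{n-1}$ satisfies
$$\|V_nb_iV_n^*-c_{n,i}\|<2^{-n}\qquad(i\le n).$$
Here we take $X$ to consist of $a_1,\dots,a_n$ and all $c_{k,i}$ with $k<n$.

Since $\|V_n^*aV_n-V_{n-1}^*aV_{n-1}\|=\|[U_n,a]\|$, the limit $\varphi(a)$ exists for each $a_i$, and hence for all $a\in A$. It defines an isometric homomorphism. For $n\ge i$,
$$\|\varphi(c_{n,i})-b_i\|\le\sum_{k>n}2^{-k}+2^{-n}=2^{1-n}.$$
So the range of $\varphi$ is dense as well as closed. ∎

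### Conclusion

We verify the hypothesis of Lemma 2 for $A\otimes1\subset A\otimes\mathcal Z$. Let $X,Y,\delta$ be given, and put $\varepsilon=\delta/5$. By density and rescaling, we may assume that each $b\in Y$ has the form
$$b=\sum_{g\in G}a_g\otimes g,\qquad\sum_{g\in G}\|a_g\|\le1,$$
for a single finite set $G\subset I_m$. Choose $I_n=I_{p,q}$ in which $G$ is $\varepsilon$-flat, and take $E,\rho,u$ from Lemma 1.

Since $p$ and $q$ are coprime, there is $N\ge1$ with $p\mid N$ and $q\mid N+1$. Then $E$ embeds unitally in $M_N\oplus M_{N+1}$, so there is an approximately central sequence $\mu_k:E\to\mathcal M(A)$.

Consider the unitaries
$$U_k=(\mu_k\otimes\mathrm{id})(u)\in\mathcal M(A)\otimes\mathcal Z\subset\mathcal M(A\otimes\mathcal Z).$$
Approximate centrality gives $\|[(\mu_k\otimes\mathrm{id})(w),a\otimes1]\|\to0$ for all $a\in A$ and all elementary tensors $w$, and therefore also for $w=u$. Writing $a_g\otimes g=(a_g\otimes1)(1\otimes g)$ and using Lemma 1, we get
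$$\limsup_k\Big\|U_kbU_k^*-\sum_{g\in G}a_g\,\mu_k(\rho(g))\otimes1\Big\|\le2\varepsilon<\delta\qquad(b\in Y).$$
The sum lies in $A\otimes1$. So $U=U_k$ works for large $k$, and Lemma 2 proves Theorem A. ∎

## 3. Supplement: the ASH theorem

This section is not needed for Theorem A. It treats the ASH algebras in [TW] to which Theorem A need not apply.

A *block*, or unital one-dimensional noncommutative CW complex, is an algebra
$$C=\{(f,a)\in C([0,1],F_1)\oplus F_0: f(0)=\beta_0(a),\ f(1)=\beta_1(a)\},$$
where $F_0,F_1$ are finite-dimensional C\*-algebras and $\beta_0,\beta_1:F_0\to F_1$ are unital homomorphisms. Splitting interval algebras are blocks. So are dimension drop circles, after cutting the circle at its exceptional points. Finite direct sums of blocks are blocks.

**Theorem B.** *The conclusion of Theorem A holds for every simple infinite-dimensional limit $A=\varinjlim(A_n,\phi_{m,n})$ of a sequence of blocks with unital connecting maps.*

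For dimension drop circles this is [TW, Theorem 4.5], proved there using Mygind's existence and uniqueness theorems. The general statement is known from Winter's theorem on finite decomposition rank [W]. The proof below uses neither. Its strategy of grouping nearby spectral points and working in the resulting commutants is the one Dadarlat, Phillips and Toms used for AH algebras [DPT].

First we extend (2) to a closed formula for Jiang and Su's half flip.

**Lemma 3.** *If $G\subset I=I_{p,q}$ is $\varepsilon$-flat, there is a unitary $u\in I\otimes I$ with $\|u(1\otimes g)u^*-g\otimes1\|\le4\varepsilon$ for all $g\in G$.*

*Proof.* View $I\otimes I$ as an algebra of functions of $(s,t)\in[0,1]^2$ with values in $M_p\otimes M_q\otimes M_p\otimes M_q$. Choose $v$ as in (1), now with $v(0)=1$, and put $V=v(1)$.

Let $\sigma$ flip legs $1,3$ and let $\tau$ flip legs $2,4$. Let $\sigma_r$ and $\tau_r$ be unitary paths from $1$ to these flips, lying in legs $13$ and $24$ respectively. Put $x_r=V_{34}\sigma_rV_{34}^*$, which lies in legs $134$. Define
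$$u(s,t)=v(s)_{12}^*\;\sigma\;\tau_a\,x_b\,\tau_c^*\;v(t)_{34},$$
where $a=\max(s,1-2t)$, $b=\max(s,2t-1)$ and $c=\max(0,1-2t)$. On the edges of the square we have:

| Edge | Value of $u$ | Lies in legs |
|---|---|---|
| $s=0$ | $\sigma\,x_b\,v(t)_{34}$ | $134$ |
| $s=1$ | $\tau\,V_{34}^*\,\tau_c^*\,v(t)_{34}$ | $234$ |
| $t=0$ | $v(s)_{12}^*\,\sigma\,(\tau x_s\tau)$ | $123$ |
| $t=1$ | $v(s)_{12}^*\,(\sigma\,\tau_sV_{34}\,\sigma)$ | $124$ |

The first row uses $a=c$ and $bc=0$. The second uses $\sigma\tau V_{34}=V_{12}\sigma\tau$. The last column gives exactly the boundary conditions defining $I\otimes I$, so $u\in I\otimes I$.

Conjugation by $v(t)_{34}$ takes $g(t)_{34}$ to within $\varepsilon$ of $g(0)_{34}$. This element commutes with every $\tau_r$. Conjugation by $x_b$ moves it by at most $2\varepsilon$, because $x_b$ commutes with $(Vg(1)V^*)_{34}$. Finally, $v(s)_{12}^*\sigma$ conjugates it to within $\varepsilon$ of $g(s)_{12}$. ∎

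**Lemma 4.** *Let $R$ be a finite-dimensional C\*-algebra. Any two unital homomorphisms $I_{p,q}\to R$ are homotopic. One exists if every simple summand of $R$ has size at least $pq$.*

*Proof.* We may assume $R=M_r$. Up to unitary equivalence, a representation is a direct sum of interior evaluations and copies of $g\mapsto g_0$ and $g\mapsto g_1$. Combine the copies of $g_1$ in groups of $p$ to form copies of $g(1)$. Slide these and all interior evaluations to $0$. This leaves $i$ copies of $g_0$ and $j$ copies of $g_1$, where $ip+jq=r$ and $0\le j<p$.

By coprimality, these conditions have exactly one integer solution $(i,j)$. Since $U(r)$ is path connected, the first claim follows. If $r\ge pq$, then $i>0$, which gives the second. ∎

**Lemma 5.** *In the setting of Theorem B, let $c\in(A_1)_+$ have nonzero image in $A$, and let $K\in\mathbb N$. For all large $n$, every unital homomorphism $\theta:A_n\to M_r$ satisfies $\operatorname{rank}\theta(\phi_{1,n}(c))\ge K$.*

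*Proof.* By simplicity there is $M$ such that, for all large $n$, some sum $\sum_{i=1}^My_i\phi_{1,n}(c)y_i^*$ is invertible in $A_n$. So the rank is at least $r/M$.

The least possible $r$ tends to infinity with $n$. Otherwise, a pointwise ultrafilter limit of representations of one fixed dimension would give a unital homomorphism $A\to M_r$. This is impossible, since $A$ is simple and infinite-dimensional. ∎

*Proof of Theorem B.* It suffices to find approximately central sequences $I_{p,q}\to A$ for all coprime $p,q$. The concluding argument of Section 2 then applies with $E=I_{p,q}$ and $\rho=\mathrm{id}$, using Lemma 3 and the bound $4\varepsilon<\delta$.

After discarding initial terms of the system, we are given a finite set $X\subset C=A_1$ and $\eta>0$. We will construct a unital homomorphism $\alpha:I_{p,q}\to A_n$, for some $n$, with
$$\|[\alpha(g),\phi_{1,n}(c)]\|\le2\eta\|g\|\qquad(g\in I_{p,q},\ c\in X).\tag{3}$$

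**Step 1: step functions.** Let $\mathbb T=[0,1]/(0\sim1)$. Each $h\in C(\mathbb T)$ defines a central element $(h1,h(0)1)$ of $C$. For a unital homomorphism $\pi$ on $C$, let $\operatorname{sp}\pi\subset\mathbb T$ be the spectrum of the image of the canonical unitary of $C(\mathbb T)$. This set is finite when $\pi$ has finite-dimensional range.

For $S=\{s_1<\dots<s_l\}\subset(0,1)$, let $D_S\subset\ell^\infty([0,1],F_1)\oplus F_0$ consist of the pairs $(f,a)$ that satisfy the boundary conditions of $C$ and have $f$ constant on each of $[0,s_1),[s_1,s_2),\dots,[s_l,1]$. Then $D_S\cong F_0\oplus F_1^{\,l-1}$, with one term for each arc of $\mathbb T\setminus S$.

If $S$ misses $\operatorname{sp}\pi$, choose a continuous $h:\mathbb T\to[0,1]$ equal to $0$ on $S$ and to $1$ on $\operatorname{sp}\pi$. Then $hD_S\subset C$ and $\pi(h)=1$. Hence
$$\pi^S(d)=\pi(hd)$$
is a unital homomorphism on $D_S$, independent of $h$. The construction is compatible with enlarging $S$ and with composing $\pi$ with a unital homomorphism. For $c\in C$ and $d\in D_S$,
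$$\pi(c)-\pi^S(d)=\pi(h(c-d)).\tag{4}$$
So norm estimates and inequalities between $c$ and $d$ pass to their images.

**Step 2: where to cut.** Let $J$ be the kernel of $C\to A$. For $0<t<1$, consider the ideal $J(t)=\{f(t):(f,a)\in J\}$ of $F_1$. We have $J(t')\supset J(t)$ for $t'$ near $t$. By maximizing dimension, every open interval therefore contains an open interval on which $J(t)$ is constant.

For $1\le i\le2m$, choose such an interval $W_i'\subset(\frac{i-1}{2m},\frac i{2m})$ and a nondegenerate closed interval $W_i\subset W_i'$. Call $S$ *odd*, *even* or *full* if it consists of one point from each $W_i$ with $i$ odd, even or arbitrary, respectively. Fix $m$ so large that every element of $X$ is within $\eta$ of $D_S$ for all such $S$.

*Claim.* For large $n$ the following holds. Let $\theta:A_n\to M_r$ be unital, put $\pi=\theta\phi_{1,n}$, and let $S$ be full and disjoint from $\operatorname{sp}\pi$. Then $\pi^S(e)$ has rank $0$ or at least $pq$ for every minimal projection $e\in D_S$.

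Such an $e$ is supported on the arc from $W_i$ to $W_{i+1}$, with indices taken cyclically. It is given by a minimal projection $\bar e$ of $F_1$, or of $F_0$ if the arc contains $0$. Up to unitary equivalence there are only finitely many pairs $(i,\bar e)$, so we may fix one.

Let $O$ be the open gap between $W_i$ and $W_{i+1}$. Choose continuous functions $h^\pm:\mathbb T\to[0,1]$ such that:

- $h^-$ is positive exactly on $O$;
- $h^+$ equals $1$ on $W_i\cup O\cup W_{i+1}$ and vanishes outside $W_i'\cup O\cup W_{i+1}'$.

Put $e^\pm=h^\pm\bar e\in C$. For the arc containing $0$, this means that $e^\pm$ has $F_0$-component $h^\pm(0)\bar e$, equals $h^\pm\beta_0(\bar e)$ on $[0,\frac12]$, and equals $h^\pm\beta_1(\bar e)$ on $[\frac12,1]$. These elements do not depend on $S$, and $e^-\le e\le e^+$.

If $e^-\notin J$, then Lemma 5 and (4) give $\operatorname{rank}\pi^S(e)\ge pq$ for large $n$.

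If $e^-\in J$, then also $e^+\in J$. Indeed, every irreducible representation of $C$ factors through a fibre over $\mathbb T$, so membership in $J$ can be tested fibrewise. Moreover, $J(t)$ is constant on $W_i'$ and on $W_{i+1}'$, and both intervals meet $O$. It follows that $\|\phi_{1,n}(e^+)\|<1$ for large $n$, and then (4) gives $\pi^S(e)=0$. This proves the claim.

Fix such an $n$. The nonzero ranks in the claim are the sizes of the simple summands of the commutant of $\pi^S(D_S)$. By Lemma 4, that commutant receives a unital homomorphism from $I_{p,q}$.

**Step 3: gluing.** Let $F_0',F_1',\beta_0',\beta_1'$ be the data defining $A_n$. Let $\pi_*:C\to F_0'$ and $\pi_t:C\to F_1'$, for $t\in[0,1]$, be the components of $\phi_{1,n}$.

For each $t$, some full set misses the finite set $\operatorname{sp}\pi_t\cup\operatorname{sp}\pi_*$. It then also misses $\operatorname{sp}\pi_{t'}$ for $t'$ near $t$. By compactness, there are a partition $0=t_0<\dots<t_L=1$ with $L$ even, and alternately odd and even sets $S_1,\dots,S_L$, such that $S_k$ misses $\operatorname{sp}\pi_*$ and misses $\operatorname{sp}\pi_t$ for all $t\in[t_{k-1},t_k]$.

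The sets $S_k\cup S_{k+1}$ and $S_L\cup S_1$ are full. Applying Step 2 in each simple summand of $F_1'$ and $F_0'$, choose unital homomorphisms

- $\alpha_{t_k}:I_{p,q}\to F_1'$ commuting with $\pi_{t_k}^{S_k\cup S_{k+1}}$, for $0<k<L$;
- $\alpha_*:I_{p,q}\to F_0'$ commuting with $\pi_*^{S_L\cup S_1}$.

Put $\alpha_0=\beta_0'\alpha_*$ and $\alpha_1=\beta_1'\alpha_*$. Then $\alpha_t$ commutes with $\pi_t^{S_k}$ at both endpoints of $[t_{k-1},t_k]$.

On this interval $t\mapsto\pi_t^{S_k}$ is continuous, since a single $h$ works throughout in Step 1. As $D_{S_k}$ is finite-dimensional, we can write $\pi_t^{S_k}=\operatorname{Ad}y_t\circ\psi$ for a fixed homomorphism $\psi$ and a continuous unitary path $y_t$ in $F_1'$. At both endpoints, $\operatorname{Ad}y_t^*\circ\alpha_t$ takes values in the commutant of $\psi(D_{S_k})$ in $F_1'$. Join these two maps inside that commutant by Lemma 4, and conjugate back by $y_t$. This defines $\alpha_t$ continuously on $[t_{k-1},t_k]$, commuting with $\pi_t^{S_k}$.

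The maps $\alpha_t$ and $\alpha_*$ form a unital homomorphism $\alpha:I_{p,q}\to A_n$. Every $c\in X$ is within $\eta$ of each $D_{S_k}$, so (4) gives (3). ∎

Theorem B also gives the $\mathcal Z$-stability of the limits of splitting interval algebras considered in [TW]. We do not reprove the statements there that particular classes are approximately divisible.
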